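\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}

\title[Tsuji's Iteration and K\"ahler--Einstein Metric]{Tsuji's Iteration and K\"ahler--Einstein Metric on Weakly Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Tsuji's iteration of Bergman kernels converges to the complete K\"ahler--Einstein potential on every bounded pseudoconvex domain in $\C^n$ with H\"older boundary, in particular on every smoothly bounded one. With an explicit initial weight, the same holds on an arbitrary bounded pseudoconvex domain. We also determine the limit on every bounded planar domain.
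\end{abstract}

\maketitle

\section{Introduction}

A bounded pseudoconvex domain $\Omega\subset\C^n$ carries a unique complete K\"ahler--Einstein metric $i\partial\bar\partial u$, normalized by
$$
\det \Hs u=e^{u},\qquad \Hs u:=\left(\partial^2u/\partial z_j\partial\bar z_k\right)
$$
(cf. Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}). We call $u$ the K\"ahler--Einstein potential. Tsuji \cite{Ts1} discovered that on a compact canonically polarized manifold, the K\"ahler--Einstein metric can be recovered from Bergman kernels alone, by using each kernel as the weight for the next one (see also \cite{SW}). To describe the construction on a domain, we write
$$
K_{\Omega,\phi}(x):=\sup\left\{|f(x)|^2;\ f\in\mathcal O(\Omega),\ \int_\Omega|f|^2e^{-\phi}\,\mathrm d\lambda\le1\right\},
$$
where $\mathrm d\lambda$ is the Lebesgue measure.

\begin{definition}
An initial weight is a continuous plurisubharmonic (psh) function $\Phi$ on $\Omega$ which is bounded from below. Tsuji's iteration with initial weight $\Phi$ is given by
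$$
K_0:=e^{\Phi},\qquad K_{m+1}:=K_{\Omega,\log K_m},\qquad u_m:=\frac1m\log\frac{\pi^{nm}K_m}{(m!)^n}.
$$
\end{definition}

The canonical choice is $\Phi=0$. Then $K_1$ is the ordinary Bergman kernel, and the whole sequence is biholomorphically invariant. Tsuji \cite{Ts2} proved that $u_m\to u$ on smoothly bounded strongly pseudoconvex domains, and Yoo \cite{Yoo} extended this to uniformly squeezing domains. These proofs use the asymptotics of weighted Bergman kernels uniformly up to the boundary, which requires the K\"ahler--Einstein metric to have bounded geometry. A smoothly bounded pseudoconvex domain need not be uniformly squeezing (cf. \cite{FR}). To our knowledge, the convergence has remained open for weakly pseudoconvex domains, even when the boundary is smooth.

We replace bounded geometry by a weak quantitative form of hyperconvexity. Let $\delta$ denote the distance to $\partial\Omega$ and $|E|$ the Lebesgue measure of a set $E$.

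\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with the following properties:

$(1)$ every $p\in\partial\Omega$ has a neighborhood $U$ such that some continuous psh function $\rho$ on $\Omega\cap U$ satisfies $-\rho\asymp|\log\delta|^{-\alpha}$ for some $\alpha>0$;

$(2)$ $|\{z\in\C^n;\ \delta(z)\le\varepsilon\}|=O(\varepsilon^a)$ as $\varepsilon\to0$, for some $a>0$.

\noindent Then $u_m\to u$ locally uniformly on $\Omega$ for every initial weight, in particular for $\Phi=0$.
\end{theorem}

It follows that $\frac1m i\partial\bar\partial\log K_m$ converges to the K\"ahler--Einstein form in the sense of currents. We make no claim about convergence in stronger norms. The upper bound for $-\rho$ in (1) is the logarithmic decay condition studied by Chen \cite{Chen} and Chen--Zheng \cite{CZ}. Both hypotheses hold under very mild boundary regularity.

\begin{corollary}\label{cor:holder}
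Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain whose boundary is H\"older, i.e., near each boundary point $\Omega$ lies on one side of the graph of a H\"older continuous function of any positive order. Then $u_m\to u$ locally uniformly for every initial weight.
\end{corollary}

Some hypothesis is necessary when $\Phi=0$: on the Hartogs triangle the limit is an incomplete metric (see Appendix). This obstruction disappears when the initial weight grows fast enough. We thus obtain a dynamical construction of the K\"ahler--Einstein metric in full generality.

\begin{theorem}\label{th:all}
Let $\Omega\subset\C^n$ be an arbitrary bounded pseudoconvex domain. If $\Phi=\delta^{-8}$, or more generally if the initial weight satisfies $\Phi\ge\delta^{-8}$, then $u_m\to u$ locally uniformly on $\Omega$.
\end{theorem}

In dimension one the canonical iteration can be described completely. For $\Omega\subset\C$, let $\widetilde\Omega$ be the set of points having a neighborhood $U$ such that $U\setminus\Omega$ is polar.

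\begin{theorem}\label{th:plane}
Let $\Omega\subset\C$ be a bounded domain and let $\Phi=0$. Then $u_m$ converges locally uniformly to the K\"ahler--Einstein potential of $\widetilde\Omega$. In particular, the limit is $u$ if and only if $\widetilde\Omega=\Omega$.
\end{theorem}

We have not been able to settle the following question.

\begin{problem}
Let $\Phi=0$. Does $u_m$ converge to $u$ on every bounded hyperconvex domain?
\end{problem}

\begin{remark}
For $n=1$ the answer is yes, since a hyperconvex planar domain satisfies $\widetilde\Omega=\Omega$.
\end{remark}

As in \cite{Ts1,SW}, the proofs rest on the monotonicity of the iteration. The difference is that we never estimate Bergman kernels with the weights $mu$ near the boundary. We show instead that the iteration eventually dominates every \emph{bounded} subsolution of the K\"ahler--Einstein equation. Under (1) and (2), bounded subsolutions reach a fixed fraction of $u$ near the boundary. A convexity argument, modelled on one of Marcus--V\'eron \cite{MV} for semilinear equations, then shows that they reach all of $u$.

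\section{Bergman Kernel and Subsolutions}

Throughout, $\Omega$ is a bounded pseudoconvex domain of diameter $d$. Set
$$
T_m\phi:=\log K_{\Omega,\phi}-n\log\frac{m+1}{\pi},\qquad \psi_0:=\Phi,\qquad \psi_m:=mu_m\quad(m\ge1).
$$
Then $\psi_{m+1}=T_m\psi_m$ and $T_m(\phi+c)=T_m\phi+c$ for $c\in\mathbb R$. If $\Omega'\subset\Omega$ and $\phi\le\phi'$ on $\Omega'$, then $K_{\Omega,\phi}\le K_{\Omega',\phi'}$ on $\Omega'$. We refer to this as \emph{monotonicity}. By induction, each $\psi_m$ is continuous, psh and bounded from below, because the constants belong to each of the weighted spaces.

A \emph{subsolution} is a smooth strictly psh function $v$ with $\log\det\Hs v\ge v$. Convex combinations of subsolutions are subsolutions, since $\log\det$ is concave on positive matrices. Let $\mathcal S$ be the set of subsolutions on $\Omega$ which are bounded from above. It contains
$$
g(z):=|z|^2-\max_{\overline\Omega}|\cdot|^2-1.
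$$

We use the following facts from \cite{CY,MY}. The potential of a smoothly bounded strongly pseudoconvex domain tends to $+\infty$ at the boundary. If such domains exhaust $\Omega$ increasingly, then their potentials decrease locally uniformly to $u$. The maximum principle therefore gives $v\le u$ for every subsolution $v$ on $\Omega$. Comparing $u$ with $g$ and with the potentials of inscribed balls, we get
\begin{equation}\label{eq:u}
g\le u\le n\log(n+1)-2n\log\delta.
\end{equation}

For a positive Hermitian matrix $H$ we write $|z|_H^2=\sum H_{jk}z_j\bar z_k$. We also put $s_m:=m^{-9/20}$. The first lemma requires no smoothness of the weight and is uniform up to the boundary.

\begin{lemma}\label{lm:step}
$(a)$ There is a constant $c_\Omega>0$ such that $K_{\Omega,\phi}\ge c_\Omega e^\phi$ for every continuous psh function $\phi$ on $\Omega$.

$(b)$ For all $c,\eta>0$ there is an $m_0=m_0(c,\eta,n,d)$ with the following property. Let $m\ge m_0$, $x\in\Omega$ and $cI\le H\le mI$. Let $\phi$ be a continuous psh function on $\Omega$ such that $\phi-m|z|_H^2$ is psh on $\Omega\cap B(x,s_m)$. Then
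$$
T_m\phi(x)\ge\phi(x)+\log\det H-\eta.
$$
\end{lemma}

\begin{proof}
We begin with a general inequality, proved by the variational method of \cite{BL}. Suppose that $G$ is a pseudoconvex domain with $0\in G\subset B(0,D)$, that $\phi'$ is continuous and psh on $G$, and that $q$ is continuous, radial and psh on $\C^n$. We claim that
\begin{equation}\label{eq:radial}
K_{G,\phi'+q}(0)\ge e^{\phi'(0)}\Big/\int_{B(0,D)}e^{-q}\,\mathrm d\lambda.
\end{equation}
Consider the pseudoconvex domain $\{(\tau,\zeta)\in\C\times B(0,D);\ \tau\zeta\in G\}$ with the psh weight $\phi'(\tau\zeta)+q(\zeta)$. Let $k(\tau)$ be the weighted Bergman kernel of the slice over $\tau$, evaluated at $\zeta=0$. Berndtsson's theorem \cite{Be} says that the logarithm of the weighted Bergman kernel of the slices of a pseudoconvex domain, taken with a psh weight, is psh in all variables. So $\log k$ is subharmonic on $\C$. It depends only on $|\tau|$, hence $k(1)\ge k(0)$. This is (\ref{eq:radial}). The case $q=0$ gives $(a)$.

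To prove $(b)$, set
$$
q_r(\zeta):=\begin{cases}|\zeta|^2,&|\zeta|\le r,\\ r^2+r^2\log(|\zeta|^2/r^2),&|\zeta|>r.\end{cases}
$$
This function is psh and increases to $|\zeta|^2$ as $r\to\infty$, and $e^{-q_r}$ is integrable once $r^2>n$. Fix $r\ge1$ with $\int_{\C^n}e^{-q_r}\,\mathrm d\lambda\le\pi^ne^{\eta/2}$.

Choose affine coordinates $\zeta$ with $|\zeta|^2=m|z-x|_H^2$, and let $G$ be the image of $\Omega$. Then $G\subset B(0,md)$, and $\phi-|\zeta|^2$ is psh on $G\cap B(0,2R)$, where $2R:=\sqrt c\,m^{1/20}$. Hence
$$
\phi':=\phi-\min\{|\zeta|^2,R^2\}=\max\{\phi-|\zeta|^2,\ \phi-R^2\}
$$
is psh on all of $G$. For large $m$ we have $q_r\le r^2(1+2\log(md))\le R^2$ on $G$, so that $\phi\ge\phi'+q_r$. By monotonicity, (\ref{eq:radial}) and the change of variables,
$$
K_{\Omega,\phi}(x)\ge m^n\det H\cdot K_{G,\phi'+q_r}(0)\ge(m/\pi)^n\det H\cdot e^{\phi(x)-\eta/2}.
$$
It remains to take $m$ so large that $n\log(1+1/m)\le\eta/2$.
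\end{proof}

The upper bound in all our theorems is a purely interior matter.

\begin{prop}\label{pr:upper}
For every initial weight and every compact set $L\subset\Omega$, we have
$$
\limsup_{m\to\infty}\ \max_L\,(u_m-u)\le0.
$$
\end{prop}

\begin{proof}
On the unit ball, the kernel for the measure $(1-|z|^2)^s\mathrm d\lambda$ is
$$
\pi^{-n}(s+1)\cdots(s+n)(1-|z|^2)^{-s-n-1}.
$$
So the iteration on a ball with a constant initial weight is explicit. By scaling and monotonicity, if $B(x,r)\Subset\Omega$ and $\Phi\le C$ on $B(x,r)$, then
$$
\psi_m(x)\le C+m\log\big((n+1)^nr^{-2n}\big).
$$

Let $\Omega'\Subset\Omega$ be a smoothly bounded strongly pseudoconvex domain with potential $u'$. By the last inequality there is a constant $A$ such that $\psi_m\le Am$ on $\Omega'$ for all $m\ge1$. The set $L':=\{u'\le A\}$ is compact in $\Omega'$. For $x\in L'$ and $H=\Hs u'(x)$, Taylor's formula gives
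$$
u'(z)=u'(x)+2\,\mathrm{Re}\,P_x(z)+|z-x|_H^2+O(|z-x|^3),
$$
where $P_x$ is a holomorphic polynomial with $P_x(x)=0$. For $f\in\mathcal O(\Omega')$, apply the sub-mean value inequality to $|fe^{-mP_x}|^2$ on the level sets of $|z-x|_H$ inside $\{|z-x|_H<s_m\}$. Since $ms_m^2\to\infty$ and $ms_m^3\to0$, we obtain
$$
K_{\Omega',mu'}(x)\le(1+o(1))(m/\pi)^n\det H\cdot e^{mu'(x)}=(1+o(1))(m/\pi)^ne^{(m+1)u'(x)}
$$
uniformly for $x\in L'$.

Put $a_m:=\sup_{\Omega'}\max\{\psi_m-mu',0\}<\infty$. Monotonicity gives $\psi_{m+1}\le(m+1)u'+a_m+o(1)$ on $L'$, while $\psi_{m+1}\le(m+1)u'$ on $\Omega'\setminus L'$. Thus $a_{m+1}\le a_m+o(1)$, and so $a_m=o(m)$. Letting $\Omega'$ increase to $\Omega$ finishes the proof.
\end{proof}

For the lower bound we need bounded functions whose Monge--Amp\`ere density is large on a given small set.

\begin{lemma}\label{lm:w}
There is a constant $C_0=C_0(\Omega)$ with the following property. If $E\subset\overline\Omega$ is compact, $M\ge1$ and $M^2|E|\le1$, then there is a smooth strictly psh function $w$ near $\overline\Omega$ such that
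$$
-C_0\le w\le-1,\qquad\det\Hs w\ge1,\qquad\det\Hs w=M\ \text{ near }E.
$$
\end{lemma}

\begin{proof}
Fix a ball $B\supset\overline\Omega$. Choose $f\in C^\infty(\overline B)$ with $f\ge1$, with $f=M$ near $E$, and with $\int_Bf^2\,\mathrm d\lambda\le|B|+2$. By \cite{CKNS}, the problem $\det\Hs w=f$, $w|_{\partial B}=-1$, has a strictly psh solution in $C^\infty(\overline B)$. By \cite{CP,Ko}, $\sup_B|w|$ is bounded in terms of $B$ and $\|f\|_{L^2(B)}$ only.
\end{proof}

\begin{prop}\label{pr:lower}
Suppose that $|\partial\Omega|=0$. For every initial weight, every $v\in\mathcal S$ and every compact set $L\subset\Omega$, we have
$$
\liminf_{m\to\infty}\ \min_L\,(u_m-v)\ge0.
$$
\end{prop}

\begin{proof}
Fix $0<\theta<1$. Choose $M\ge1$ so large that
$$
\log M+n\log(\theta/2)\ge\max\{\sup v,0\}+1.
$$
Let $w$ be given by Lemma \ref{lm:w} for $E=\partial\Omega$, and let $V$ be an open neighborhood of $\partial\Omega$ on which $\det\Hs w=M$. Set $\tilde v:=(1-\theta)v+\theta w$. By concavity,
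$$
\log\det\Hs\tilde v\ge(1-\theta)v\ge\tilde v+\theta.
$$
Take $0<\eta<1/2$ with $n\log(1-\eta)\ge-\theta/2$, and define
$$
H_x:=\begin{cases}(1-\eta)\Hs\tilde v(x),&x\in\Omega\setminus V,\\ (\theta/2)\,\Hs w(x),&x\in\Omega\cap V.\end{cases}
$$
In both cases $\log\det H_x\ge\tilde v(x)+\theta/2$. The set $\Omega\setminus V$ is compact, and $w$ is smooth and strictly psh near $\overline\Omega$. Hence the matrices $H_x$ lie in a compact set of positive matrices. For the same reason, and because $\Hs\tilde v\ge\theta\Hs w$, there is an $s>0$ such that $\tilde v-|z|_{H_x}^2$ is psh on $\Omega\cap B(x,s)$ for every $x\in\Omega$. Lemma \ref{lm:step}$(b)$ now gives an $m_0$ such that
$$
T_m(m\tilde v)\ge(m+1)\tilde v\quad\text{on }\Omega,\qquad m\ge m_0.
$$
Since $\tilde v$ is bounded from above and $\psi_{m_0}$ from below, we have $\psi_{m_0}\ge m_0\tilde v-C$ for some $C$. By induction, $\psi_m\ge m\tilde v-C$ for all $m\ge m_0$. Thus
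$$
u_m\ge(1-\theta)v-\theta C_0-C/m.
$$
We let $m\to\infty$ and then $\theta\to0$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}

In this section and in the Appendix we write
$$
t:=\log(ed/\delta)\ge1\quad\text{on }\Omega.
$$
By Oka's lemma, $t$ is psh. Near $\partial\Omega$ it is comparable to $|\log\delta|$. The first step turns hypothesis (1) into a global statement which is the same at every scale. The patching device goes back to \cite{KR}.

\begin{lemma}\label{lm:h}
Suppose that $\Omega$ satisfies $(1)$. There are constants $\Lambda,C_1>1$ such that for every $N\ge1$ there is a smooth psh function $h_N$ on $\Omega$ with
$$
0\le h_N\le C_1,\qquad h_N=0\ \text{ on }\{t\le N/\Lambda\},\qquad h_N\ge1\ \text{ on }\{t\ge N\}.
$$
\end{lemma}

\begin{proof}
Choose finitely many pairs of balls $B_i'\Subset B_i$ such that the $B_i'$ cover $\overline\Omega$, together with continuous psh functions $\rho_i$ on $\Omega\cap B_i$ such that $-\rho_i\asymp t^{-\alpha}$. If $B_i\Subset\Omega$, we take $\rho_i=-1$. We may use the same $\alpha$ for all $i$, since $-(-\rho_i)^s$ is psh for $0<s\le1$. The functions $q_i:=-\log(N^{-\alpha}-\rho_i)$ are psh, and
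$$
|q_i-\alpha\log\min\{t,N\}|\le C
$$
with $C>0$ independent of $N$. Take $\chi_i\in C_0^\infty(B_i)$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_i'$. Fix $A$ such that every $3C\chi_i+(A-1)|z|^2$ is psh, and set
$$
\Psi(z):=\max_{i:\,z\in B_i}\{q_i(z)+3C\chi_i(z)\}+A|z|^2.
$$
Near $\partial B_i$ the $i$-th term does not attain the maximum. Hence $\Psi$ is continuous and strictly psh on $\Omega$. By Richberg's theorem \cite{Ri}, there is a smooth psh function $\widetilde\Psi$ with $|\widetilde\Psi-\Psi|\le1$. Thus
$$
|\widetilde\Psi-\alpha\log\min\{t,N\}|\le C_2
$$
with $C_2$ independent of $N$. Let $\kappa$ be a smooth convex nondecreasing function on $\mathbb R$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa(1)=1$. Then
$$
h_N:=\kappa\big(\widetilde\Psi-\alpha\log N+C_2+1\big)
$$
has the required properties, with $C_1=\kappa(2C_2+1)$ and $\alpha\log\Lambda=2C_2+1$.
\end{proof}

\begin{lemma}\label{lm:vN}
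Suppose that $\Omega$ satisfies $(1)$ and $(2)$. There is a constant $c>0$ such that for every large $N$ there is a $v_N\in\mathcal S$ with $v_N\ge cN-C_0$ on $\{t\ge N\}$.
\end{lemma}

\begin{proof}
Let $E_N:=\partial\Omega\cup\{t\ge N/\Lambda\}$ and $M:=e^{aN/(3\Lambda)}$. By (2), $|E_N|=O(e^{-aN/\Lambda})$, so $M^2|E_N|\le1$ for large $N$. Let $w$ be the corresponding function from Lemma \ref{lm:w}, and set
$$
v_N:=w+cNh_N,\qquad c:=\frac{a}{3\Lambda C_1}.
$$
Then $\det\Hs v_N\ge\det\Hs w$. On $\Omega\cap E_N$ we have $v_N\le cNC_1=\log M=\log\det\Hs w$. Elsewhere $v_N=w<0\le\log\det\Hs w$. Hence $v_N\in\mathcal S$. The lower bound follows from Lemma \ref{lm:h}.
\end{proof}

\begin{prop}\label{pr:sup}
If $\Omega$ satisfies $(1)$ and $(2)$, then $u=\sup\{v;\ v\in\mathcal S\}$.
\end{prop}

\begin{proof}
Denote the supremum by $u_*$. Then $g\le u_*\le u$. Put $\theta:=\min\{c/(4n),1/2\}$. Given $v\in\mathcal S$, consider the subsolution
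$$
y:=\theta u+(1-\theta)v.
$$
By (\ref{eq:u}), $y\le cN/2+C$ on $\{t=N\}$, where $C$ depends on $v$ but not on $N$. So for all large $N$ we have $v_N>y+1$ near the compact set $\{t=N\}$.

For $0<\eta<1/2$, let $M_\eta(x_1,x_2)$ be the usual regularized maximum. It is smooth, convex and nondecreasing in each variable, and its two partial derivatives $\lambda_1,\lambda_2$ add up to $1$. Moreover $\max\le M_\eta\le\max+\eta$, and $M_\eta=\max$ when $|x_1-x_2|\ge2\eta$. In particular, $\lambda_i>0$ implies $x_i\ge M_\eta-3\eta$. For two subsolutions $y_1,y_2$ it follows that
$$
\log\det\Hs M_\eta(y_1,y_2)\ge\log\det(\lambda_1\Hs y_1+\lambda_2\Hs y_2)\ge\lambda_1y_1+\lambda_2y_2\ge M_\eta(y_1,y_2)-3\eta.
$$
Therefore the function
$$
\begin{cases}M_\eta(y,v_N)-3\eta&\text{on }\{t<N\},\\ v_N-3\eta&\text{on }\{t\ge N\}\end{cases}
$$
is a subsolution on $\Omega$. It is bounded from above because $\{t<N\}\Subset\Omega$, so it belongs to $\mathcal S$. Hence $u_*\ge y-3\eta$ on $\{t<N\}$. Letting $N\to\infty$ and $\eta\to0$, we get $u_*\ge\theta u+(1-\theta)v$ on $\Omega$.

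The number $\theta$ does not depend on $v$. Taking the supremum over $v\in\mathcal S$ gives
$$
u_*\ge\theta u+(1-\theta)u_*.
$$
Since $u_*$ is finite, we conclude that $u_*\ge u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $L\subset\Omega$ be compact and let $\varepsilon>0$. By Proposition \ref{pr:sup} and continuity, there are finitely many elements of $\mathcal S$ whose maximum exceeds $u-\varepsilon$ on $L$. By (2) we have $|\partial\Omega|=0$, so Proposition \ref{pr:lower} applies to each of them. Thus $u_m\ge u-2\varepsilon$ on $L$ for large $m$. The opposite bound is Proposition \ref{pr:upper}.
\end{proof}

\section{Proof of Theorem \ref{th:all}}

By Proposition \ref{pr:upper}, only the lower bound has to be proved. By monotonicity we may assume that $\Phi=\delta^{-8}$, which is psh by Oka's lemma. Lemma \ref{lm:step}$(a)$ and induction give a constant $C'$ such that
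\begin{equation}\label{eq:crude}
\psi_m\ge\delta^{-8}-C'm\log(m+1)\quad\text{on }\Omega.
\end{equation}

Fix $0<\theta<1$, and choose $0<\eta<1/2$ with $n\log(1-\eta)\ge-\theta/2$. Let $\chi_\varepsilon$ be the standard radial mollifier supported in $B(0,\varepsilon)$. Set
$$
\varepsilon_m:=m^{-1/7},\qquad\Omega_m:=\{z\in\Omega;\ \delta(z)>\varepsilon_m\},\qquad v_m:=(1-\theta)\,u*\chi_{\varepsilon_m/2}+\theta g.
$$
Since $u$ is psh, we have
\begin{equation}\label{eq:mono}
v_m\ge v_{m+1}\ge(1-\theta)u+\theta g\quad\text{on }\Omega_m.
\end{equation}
Concavity gives $\log\det\Hs(u*\chi_\varepsilon)\ge u*\chi_\varepsilon$. Together with (\ref{eq:u}) and $g\le-1$, this yields on $\overline\Omega_m$, for $m\ge2$,
\begin{equation}\label{eq:vm}
\Hs v_m\ge\theta I,\qquad\log\det\Hs v_m\ge v_m+\theta,\qquad|\nabla^kv_m|\lesssim m^{k/7}\log m\quad(0\le k\le3).
\end{equation}

Take $m_0$ large, depending only on $\theta$ and $\Omega$. Then choose $C\ge0$ such that
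\begin{equation}\label{eq:ind}
\psi_m\ge mv_m-C\quad\text{on }\Omega_m
\end{equation}
holds for $m=m_0$. We show that (\ref{eq:ind}) passes from $m\ge m_0$ to $m+1$. None of the conditions imposed on $m_0$ below involves $C$. Let $x\in\Omega_{m+1}$.

{\it Case 1: $\delta(x)\le4\varepsilon_m$.} By (\ref{eq:crude}) and (\ref{eq:vm}),
$$
\psi_{m+1}(x)\ge4^{-8}m^{8/7}-C'(m+1)\log(m+2)\ge(m+1)v_{m+1}(x),
$$
because $m^{8/7}$ dominates $m\log m$.

{\it Case 2: $\delta(x)>4\varepsilon_m$.} Put $b_m:=\delta^{-8}-(2\varepsilon_m)^{-8}$. The same comparison of $m^{8/7}$ with $m\log m$ gives
$$
b_m\le\psi_m\ \text{ on }\Omega,\qquad b_m>mv_m\ \text{ on }\{\delta=\varepsilon_m\},\qquad b_m<mv_m\ \text{ on }\{\delta\ge3\varepsilon_m\}.
$$
Define $\phi:=\max\{mv_m,b_m\}$ on $\Omega_m$ and $\phi:=b_m$ on $\Omega\setminus\Omega_m$. This function is continuous and psh, and $\psi_m\ge\phi-C$ by (\ref{eq:ind}). Since $s_m<\varepsilon_m$, we have $\phi=mv_m$ on $B(x,s_m)$.

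Let $H:=(1-\eta)\Hs v_m(x)$. By (\ref{eq:vm}), $(\theta/2)I\le H\le mI$ and $\log\det H\ge v_m(x)+\theta/2$. The oscillation of $\Hs v_m$ on $B(x,s_m)$ is $O(m^{3/7-9/20}\log m)$, which is less than $\eta\theta$ for large $m$. Hence $\Hs v_m\ge H$ on this ball. Lemma \ref{lm:step}$(b)$ and (\ref{eq:mono}) give
$$
\psi_{m+1}(x)\ge T_m\phi(x)-C\ge(m+1)v_m(x)-C\ge(m+1)v_{m+1}(x)-C.
$$

Thus (\ref{eq:ind}) holds for all $m\ge m_0$. By (\ref{eq:mono}),
$$
u_m\ge(1-\theta)u+\theta g-C/m\quad\text{on }\Omega_m.
$$
Letting $m\to\infty$ and then $\theta\to0$ completes the proof. \qed

\section{Proof of Theorem \ref{th:plane}}

The set $\widetilde\Omega$ is a bounded domain, and $\widetilde\Omega\setminus\Omega$ is relatively closed and polar. Such sets are removable for locally square integrable holomorphic functions (cf. \cite{Ca}). By induction on $m$, the iterations on $\Omega$ and on $\widetilde\Omega$ therefore agree on $\Omega$. So we may assume that $\Omega=\widetilde\Omega$. This means that every neighborhood of a boundary point meets $\C\setminus\Omega$ in a nonpolar set.

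Fix a compact set $L\subset\Omega$ and a number $\eta>0$. In view of Proposition \ref{pr:upper}, it suffices to show that $u_m\ge u-2\eta$ on $L$ for large $m$. Choose discs $D',D$ with $\Omega\Subset D'\Subset D$. For a finite set $b\subset D\setminus\Omega$, let $u^b$ be the K\"ahler--Einstein potential of $D\setminus b$. Thus $e^{u^b(z)}=2/|F'(0)|^2$, where $F$ is a universal covering of $D\setminus b$ by the unit disc with $F(0)=z$.

{\it Step 1}. We claim that there is an $\varepsilon>0$ such that $u^b\ge u-\eta$ on $L$ whenever every point of $\partial\Omega$ lies within distance $\varepsilon$ of $b$.

Otherwise we find sets $b_j$ corresponding to $\varepsilon=1/j$, and coverings $F_j$ of $D\setminus b_j$, such that $F_j(0)=z_j\to z\in L$ and $|F_j'(0)|^2>2e^{\eta-u(z_j)}$. A subsequence converges to a map $F$ with $F(0)=z$ and $|F'(0)|^2\ge2e^{\eta-u(z)}$. By Hurwitz's theorem $F$ omits $\partial\Omega$, so it takes its values in $\Omega$. This contradicts the Schwarz lemma. The same argument shows that $u^b(z)$ is lower semicontinuous, hence measurable, in the points of $b$.

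{\it Step 2}. Choose distinct points $a_1,\dots,a_l$ which are $\varepsilon/2$-dense in $\partial\Omega$. Take disjoint closed discs $\Delta_i\subset D'$ centered at $a_i$, of radius less than $\varepsilon/2$. Each $\Delta_i\setminus\Omega$ contains a nonpolar compact set $E_i$ of area zero. Indeed, if $\Delta_i\setminus\Omega$ has positive area, we intersect it with a line which meets it in positive length. Let $\nu_i$ be the equilibrium measure of $E_i$. By Frostman's theorem, $\int\log|z-b_i|^{-1}\,\mathrm d\nu_i(b_i)$ is bounded from above on $\C$.

Let $G$ be the component of $D'\setminus\bigcup_iE_i$ which contains $\Omega$, and define
$$
v(z):=\int u^{\{b_1,\dots,b_l\}}(z)\,\mathrm d\nu_1(b_1)\cdots\mathrm d\nu_l(b_l),\qquad z\in G.
$$
By (\ref{eq:u}), the integrands are bounded from below on $G$ uniformly in $b$, and
$$
u^{\{b_1,\dots,b_l\}}(z)\le C+2\sum_i\log^+|z-b_i|^{-1}.
$$
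Hence $v$ is bounded. The integrands are locally uniformly bounded solutions of $y_{z\bar z}=e^y$, so all their derivatives are locally uniformly bounded and $v$ is smooth. By Jensen's inequality, $v_{z\bar z}\ge e^v$. By Step 1, $v\ge u-\eta$ on $L$.

Since $|\partial G|=0$, Proposition \ref{pr:lower} applies to $v$ and the iteration on $G$. By monotonicity, the iteration on $\Omega$ dominates the one on $G$. Thus $u_m\ge u-2\eta$ on $L$ for large $m$.

Finally, if $\widetilde\Omega\ne\Omega$, then the limit extends smoothly across some point of $\partial\Omega$. The limit metric is then incomplete on $\Omega$, so the limit differs from $u$. \qed

\section{Appendix}

We verify the hypotheses of Theorem \ref{th:main} for H\"older domains, and then give the example mentioned in the Introduction. The next lemma is a two-sided version of the scale-by-scale argument of Chen \cite{Chen}.

\begin{lemma}\label{lm:glue}
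Let $U\subset\C^n$ be open and let $b\ge1$. Suppose that for every large $N$ there is a continuous psh function $p_N$ on $\Omega\cap U$ with
$$
0\le p_N\le bN,\qquad p_N\ge N/b\ \text{ on }\{t\ge N\},\qquad p_N\le bt\ \text{ on }\{t\le N-1\}.
$$
Then there is a continuous psh function $\rho$ on $\Omega\cap U$ with $-\rho\asymp t^{-\alpha}$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Choose $0<\mu<1$ with $\mu\left(1-\frac1{4b^2}\right)>1-\frac1{2b^2}$. For $k\ge k_0\gg1$, put
$$
N_k:=(2b^2)^k,\qquad\sigma_k:=\mu^k\left(\frac{p_{N_k}}{2bN_k}-1\right).
$$
Then $-\mu^k\le\sigma_k\le-\mu^k/2$. On $\{t=N_{k-1}\}$, for $k>k_0$, we have
$$
\sigma_k\le-\mu^k\left(1-\frac1{4b^2}\right)<-\mu^{k-1}\left(1-\frac1{2b^2}\right)\le\sigma_{k-1}.
$$
Define $\rho:=\sigma_{k_0}$ on $\{t\le N_{k_0}\}$, and $\rho:=\max\{\sigma_{k_0},\dots,\sigma_k\}$ on $\{N_{k-1}<t\le N_k\}$ for $k>k_0$. By the last inequality, $\rho$ is continuous and psh. On $\{N_{k-1}<t\le N_k\}$ it lies between $-\mu^k$ and $-\mu^k/2$. So $-\rho\asymp t^{-\alpha}$, where $(2b^2)^{-\alpha}=\mu$.
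\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
Let $0<\gamma\le1$ be a H\"older exponent for $\partial\Omega$. The $\varepsilon$-neighborhood of a $\gamma$-H\"older graph has measure $O(\varepsilon^\gamma)$, which gives (2).

Every boundary point has a neighborhood $U$, a unit vector $\xi$ and a constant $c>0$ such that
$$
z+\varepsilon\xi\in\Omega\qquad\text{and}\qquad\delta(z+\varepsilon\xi)\ge c\,\varepsilon^{1/\gamma}
$$
for all $z\in\Omega\cap U$ and all small $\varepsilon>0$. For large $N$, put $\varepsilon:=de^{1-N}$ and $p_N(z):=t(z+\varepsilon\xi)$. This function is continuous and psh, and $0\le p_N\le2N/\gamma$. If $t(z)\ge N$, then $\delta(z+\varepsilon\xi)\le2\varepsilon$, so $p_N(z)\ge N/2$. If $t(z)\le N-1$, then $\delta(z+\varepsilon\xi)\ge(1-1/e)\delta(z)$, so $p_N(z)\le2t(z)$. Lemma \ref{lm:glue} with $b=2/\gamma$ gives (1), and Theorem \ref{th:main} applies.
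\end{proof}

\begin{remark}
Hypothesis $(1)$ also holds if locally there is a continuous psh function $\rho_0$ with $\delta^{\beta_1}\lesssim-\rho_0\lesssim\delta^{\beta_2}$ for some $\beta_1\ge\beta_2>0$. Indeed, we normalize $\rho_0\ge-1/2$ and apply Lemma \ref{lm:glue} to $p_N=-\log(e^{-N}-\rho_0)$.
\end{remark}

\begin{example}
On the Hartogs triangle $\Omega=\{|z_1|<|z_2|<1\}$, the iteration with $\Phi=0$ converges to the potential of an incomplete K\"ahler--Einstein metric.
\end{example}

\begin{proof}
Let $\Delta$ be the unit disc and $\Delta^*:=\Delta\setminus\{0\}$. The map $F(z)=(z_1/z_2,z_2)$ is a biholomorphism from $\Omega$ onto $\Delta\times\Delta^*$. By induction, the $m$-th kernel of $\Omega$ is $|\det F'|^{2m}$ times the pull-back of the $m$-th kernel of $\Delta\times\Delta^*$. The divisor $\Delta\times\{0\}$ is removable for locally square integrable holomorphic functions, so the latter kernel is the $m$-th kernel of $\Delta^2$. By Corollary \ref{cor:holder}, the limit metric on $\Omega$ is the pull-back of the K\"ahler--Einstein metric of $\Delta^2$. This metric is incomplete on $\Delta\times\Delta^*$.
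\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} B. Berndtsson, {\it Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier {\bf 56} (2006), 1633--1662.

\bibitem{BL} B. Berndtsson and L. Lempert, {\it A proof of the Ohsawa--Takegoshi theorem with sharp estimates}, J. Math. Soc. Japan {\bf 68} (2016), 1461--1472.

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, {\it The Dirichlet problem for nonlinear second-order elliptic equations. II}, Comm. Pure Appl. Math. {\bf 38} (1985), 209--252.

\bibitem{Ca} L. Carleson, {\it Selected Problems on Exceptional Sets}, Van Nostrand, 1967.

\bibitem{CP} U. Cegrell and L. Persson, {\it The Dirichlet problem for the complex Monge--Amp\`ere operator: stability in $L^2$}, Michigan Math. J. {\bf 39} (1992), 145--151.

\bibitem{Chen} B.-Y. Chen, {\it Every bounded pseudoconvex domain with H\"older boundary is hyperconvex}, Bull. Lond. Math. Soc. {\bf 53} (2021), 1009--1015.

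\bibitem{CZ} B.-Y. Chen and Z. Zheng, {\it Log-hyperconvexity index and Bergman kernel}, arXiv preprint, 2022.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, {\it On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. {\bf 33} (1980), 507--544.

\bibitem{FR} J. E. Forn\ae ss and F. Rong, {\it Estimate of the squeezing function for a class of bounded domains}, Math. Ann. {\bf 371} (2018), 1087--1094.

\bibitem{KR} N. Kerzman and J.-P. Rosay, {\it Fonctions plurisousharmoniques d'exhaustion born\'ees et domaines taut}, Math. Ann. {\bf 257} (1981), 171--184.

\bibitem{Ko} S. Ko{\l}odziej, {\it The complex Monge--Amp\`ere equation}, Acta Math. {\bf 180} (1998), 69--117.

\bibitem{MV} M. Marcus and L. V\'eron, {\it The boundary trace of positive solutions of semilinear elliptic equations: the subcritical case}, Arch. Rational Mech. Anal. {\bf 144} (1998), 201--231.

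\bibitem{MY} N. Mok and S.-T. Yau, {\it Completeness of the K\"ahler--Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. {\bf 39}, Part 1 (1983), 41--59.

\bibitem{Ri} R. Richberg, {\it Stetige streng pseudokonvexe Funktionen}, Math. Ann. {\bf 175} (1968), 257--286.

\bibitem{SW} J. Song and B. Weinkove, {\it Constructions of K\"ahler--Einstein metrics with negative scalar curvature}, Math. Ann. {\bf 347} (2010), 59--79.

\bibitem{Ts1} H. Tsuji, {\it Dynamical construction of K\"ahler--Einstein metrics}, Nagoya Math. J. {\bf 199} (2010), 107--122.

\bibitem{Ts2} H. Tsuji, {\it Dynamical construction of K\"ahler--Einstein metrics on bounded pseudoconvex domains}, arXiv preprint, 2013.

\bibitem{Yoo} S. Yoo, {\it Invariant weighted Bergman metrics on domains}, arXiv preprint.

\end{thebibliography}

\end{document}
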